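# A short proof of the limit theorem for empirical likelihood based regression tests

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $m(x)=E(Y|X=x)$. Van Keilegom, Sánchez Sellero and González Manteiga test whether $m$ belongs to a parametric or semiparametric family by means of the supremum and an integral of an empirical likelihood ratio process. Their main theorem gives the null limit of this process and the consistency of the tests. We derive both parts from one elementary inequality, which compares the log-likelihood ratio with a self-normalized sum. No Lagrange equation or convex hull argument is needed, and two of the original conditions can be removed. For the integral statistic we specify how the integrating measure has to converge, and show by an example that this point cannot be left open.

**Contents**

1. Introduction
2. General test procedure and main result
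3. Application to specific measures

Appendix: Proofs

References

## 1. Introduction

Let $(X_i,Y_i)$ $(i=1,\ldots,n)$ be independent copies of a pair $(X,Y)$ with $X\in\mathbb R^d$ and $Y\in\mathbb R$, and write $m(x)=E(Y|X=x)$. Consider the hypothesis

$$H_0: m\in\{\gamma(\cdot,\theta,g):\theta\in\Theta,\ g\in\mathcal G\},$$

where $\gamma$ is known, $\Theta\subset\mathbb R^p$ is compact and $\mathcal G$ is a class of functions. Van Keilegom, Sánchez Sellero and González Manteiga [14] test $H_0$ by applying empirical likelihood to the marked empirical process of [1] and [12]. The purpose of this note is to give a simple proof of their main result, Theorem 2.1 in [14].

The idea is to bound the likelihood ratio without locating its maximizer. One explicit set of weights gives a bound in one direction, and the inequality between arithmetic and geometric means gives a bound in the other. Under $H_0$ the two bounds have the same limit. Under the alternative, one of them already forces the test statistics to diverge. The bounds are deterministic, so uniformity over the index set needs no separate argument.

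The classical proof for a fixed index ([7], and Chapter 11 of [9]) shows that a Lagrange multiplier exists, bounds it, expands it, and then expands the likelihood. The proof in [3] assumes a convex hull condition and compares the maximum of the dual function with that of a quadratic approximation. In [14], the null limit is referred to [3], with the extension to processes left to the reader. Consistency is obtained there from a separate study of the multiplier, under an additional growth condition.

The closest earlier work is that of Peng and Schick [11]. Their Lemma 5.2 turns the classical proof into deterministic inequalities, and the redundancy of the convex hull condition is their observation. That lemma would also yield the null limit below. Its proof, however, combines a separate convex hull lemma with all the classical steps, including third and fourth order terms. In our notation it requires $\delta<1/5$, which may fail under a fixed alternative.

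The ingredients of our argument are known. The explicit weights are those of the Euclidean likelihood [8]. Arguments carried out directly on the weights appear in [2] and [5], and the latter also uses the eventual positivity of the Euclidean weights. The lower bound is weak duality at a trial value of the multiplier. Lower bounds for the same sum of logarithms are common in the literature on betting, see for example [6]. Our trial value is a damped Newton step, as in the theory of self-concordant functions ([4]; see [10] for its use in computing empirical likelihoods). What we add is the combination of these ideas in Lemma 2.2, and the deduction of the whole theorem from it.

Section 2 contains the theorem and the inequality. Section 3 discusses the measure in the integral statistic. All proofs of the results in Section 2 are in the Appendix.

## 2. General test procedure and main result

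For real numbers $a_1,\ldots,a_n$, define

$$\ell(a_1,\ldots,a_n)=-2\log\sup\Big\{\prod_{i=1}^n nw_i:\ w_i\ge0,\ \sum_{i=1}^n w_i=1,\ \sum_{i=1}^n w_ia_i=0\Big\}\in[0,\infty],$$

with $\sup\emptyset=0$. We call weights *feasible* if they satisfy these constraints.

Given estimators $\hat\theta,\hat g$, a weight function $L$ and a compact set $U\subset\mathbb R^k$, put

$$A_i(u)=L(X_i,u,\hat\theta,\hat g)[Y_i-\gamma(X_i,\hat\theta,\hat g)],\qquad \ell_n(u)=\ell(A_1(u),\ldots,A_n(u))$$

for $u\in U$. The statistics of [14] are

$$S_n=\sup_{u\in U}\ell_n(u),\qquad T_n=\int_U\ell_n(u)\,d\mu_n(u),$$

where $\mu_n$ is a finite, possibly random, measure that approximates a fixed finite measure $\mu$. We also need

$$R_n(u)=n^{-1/2}\sum_{i=1}^nA_i(u),\qquad \hat T(u)=n^{-1}\sum_{i=1}^nA_i^2(u),\qquad M_n(u)=n^{-1/2}\max_{1\le i\le n}|A_i(u)|.$$

Let $\ell^\infty(U)$ be the space of bounded functions on $U$, with supremum norm $\|\cdot\|$. Weak convergence in this space has its usual meaning [13]: the limit is tight, outer probabilities are used where necessary, and events whose probability tends to zero are disregarded. As is implicit in the definition of $T_n$, integrands are Borel functions of $u$.

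For the measures, [14] requires $\sup_u|\mu_n(u)-\mu(u)|=o_P(1)$, without defining $\mu_n(u)$. This may refer to closeness of the measures themselves or of their distribution functions, and we treat both readings. A *rectangle* is the intersection of $U$ with a product of intervals of any type, single points included. A bounded function $f$ is *Riemann integrable* if for each $\varepsilon>0$ there are finite linear combinations $f^-,f^+$ of indicators of rectangles such that

$$f^-\le f\le f^+,\qquad \int (f^+-f^-)\,d\mu<\varepsilon. \tag{2.1}$$

The following condition is used only for the statements about $T_n$. The process $W$ and the set $U_0$ are those of Theorem 2.1.

**(M)** One of the following holds.

- (i) $\mu_n(B)\to_P\mu(B)$ for every Borel set $B\subset U$.
- (ii) The distribution function of $\mu_n$ converges to that of $\mu$, uniformly on $\mathbb R^k$ in probability. Moreover, in part (a) almost all paths of $W^2$ are Riemann integrable, and in part (b) $U_0$ contains a rectangle of positive $\mu$-measure.

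The measure proposed in [14] satisfies (i), see Subsection 3.1. The second sentence of (ii) does not appear in [14]. If it is deleted, both statements about $T_n$ become false, see Subsection 3.3.

**Theorem 2.1.** *(a) Suppose that under $H_0$:*

- *(C1) $R_n$ converges weakly in $\ell^\infty(U)$ to a zero-mean Gaussian process $V$.*
- *(C2) $\|\hat T-T\|\to_P0$ for a function $T$ with $0<\inf_UT\le\sup_UT<\infty$.*
- *(C3) $\|M_n\|\to_P0$.*

*Then $\ell_n$ converges weakly in $\ell^\infty(U)$ to $W^2$, where $W=V/\sqrt T$. Furthermore,*

$$S_n\to_d\sup_{u\in U}W^2(u),\qquad\text{and, under (M),}\qquad T_n\to_d\int_UW^2(u)\,d\mu(u).$$

*(b) Suppose that under a fixed alternative (C2) holds, together with*

- *(C1') $n^{1/2}\big(\inf_{u\in U_0}|R_n(u)|\big)^{-1}=O_P(1)$ for some $U_0\subset U$ with $\mu(U_0)>0$.*

*Then, for every $c>0$, $P(S_n>c)\to1$ and, under (M), $P(T_n>c)\to1$.*

In [14] it is also assumed in (a) that $R_n$ has an asymptotically linear representation, and that $\ell_n$ is finite on $U$ with probability tending to one (condition (C0)). In (b) it is also assumed that $\sup_u\max_iA_i^2(u)=o_P(n^{1/2})$ (condition (C3')), which is verified there by means of a fourth moment. We use none of these assumptions.

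The theorem rests on the following inequality.

**Lemma 2.2.** *Let $a_1,\ldots,a_n$ be real numbers, not all zero, and put*

$$\ell=\ell(a_1,\ldots,a_n),\qquad Z=\frac{(\sum_ia_i)^2}{\sum_ia_i^2},\qquad \delta=\frac{|\sum_ia_i|\,\max_i|a_i|}{\sum_ia_i^2}.$$

*Then*

$$\ell\ \ge\ \frac{Z}{1+\delta}\ \ge\ \sqrt Z-1, \tag{2.2}$$

*and, if $\delta<1$,*

$$\ell\ \le\ \frac{Z}{1-\delta}. \tag{2.3}$$

Under the conditions of part (a), $\delta$ is uniformly small, so that $\ell$ is close to $Z$. Under those of part (b), $Z$ is large on $U_0$, and (2.2) applies whatever the size of $\delta$.

## 3. Application to specific measures

The conditions on the residuals in Theorem 2.1 are among those of [14], so no new verification is needed for particular regression models. It remains to discuss (M).

### 3.1. Weighted empirical measures

When $U$ is the support of $X$, the choice proposed in [14] is

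$$\mu_n(B)=n^{-1}\sum_{i=1}^nw(X_i)I(X_i\in B),\qquad \mu(B)=E[w(X)I(X\in B)],$$

for a weight function $w\ge0$ with $E[w(X)]<\infty$. Condition (M)(i) is then the law of large numbers, and the theorem holds with no further assumption. The same is true if $\mu_n=\mu$, or if $\mu_n$ converges to $\mu$ in total variation, in probability.

### 3.2. Measures with converging distribution functions

Suppose only that the distribution functions converge uniformly in probability. Continuous functions on $U$ are uniform limits of step functions. When $U$ is an interval, so are functions with one-sided limits at every point. Hence (M)(ii) holds in part (a) if the paths of $W^2$ are of either kind. It holds in part (b) if the interior of $U_0$ relative to $U$ has positive $\mu$-measure, because this interior is a countable union of rectangles.

### 3.3. A counterexample

Convergence of the distribution functions alone is not enough. Let $U=[0,1]$, let $\mu$ be Lebesgue measure, and let $\mu_n$ be uniform on $\{1/n,2/n,\ldots,1\}$. The two distribution functions differ by at most $1/n$.

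Let $Y=bX+e$, where $X$ and $e$ are independent and uniform on $\{-1,1\}$, and $b\in\{0,1\}$. Take $\gamma(x,\theta)=\theta$, $\Theta=[-2,2]$ and $\hat\theta=\bar Y$, so that $H_0$ means $b=0$. Set $L(x,u)=1$ for rational $u$, and $L(x,u)=x$ for irrational $u$.

For rational $u$ we have $R_n(u)=0$, so that $\ell_n(u)=0$. Therefore $T_n=0$ for every sample. On the other hand, the $A_i(u)$ are uniformly bounded, which gives (C3) and (C3'). Condition (C2) holds with $T\equiv1+b^2$. For irrational $u$, $R_n(u)$ does not depend on $u$, and

$$R_n(u)=bn^{1/2}+n^{-1/2}\sum_{i=1}^nX_ie_i+o_P(1).$$

If $b=0$, then (C1) holds, with a linear representation, and (C0) follows from Theorem 2.1(a). Yet $\int W^2d\mu$ has a $\chi_1^2$ distribution. If $b=1$, then (C1') holds with $U_0$ the set of irrational points. Yet $P(T_n>c)=0$.

## Appendix: Proofs

**Proof of Lemma 2.2.** Put $x_i=a_i\sum_ja_j/\sum_ja_j^2$. Then

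$$\sum_ix_i=\sum_ix_i^2=Z,\qquad \sum_i(1-x_i)a_i=0,\qquad \delta=\max_i|x_i|\le\sqrt Z.$$

Both bounds use the fact that, for $0<\kappa\le\min(1,1+y)$,

$$2\log(1+y)=2y-y^2\int_0^1\frac{2s}{1+sy}\,ds\ \ge\ 2y-\frac{y^2}{\kappa}. \tag{A.1}$$

For the lower bound, let $\kappa=1/(1+\delta)$, so that $1+\kappa x_i\ge\kappa$. For any feasible weights, the nonnegative numbers $nw_i(1+\kappa x_i)$ have arithmetic mean one, so their product is at most one. By (A.1),

$$\ell\ \ge\ 2\sum_i\log(1+\kappa x_i)\ \ge\ 2\kappa Z-\kappa Z=\frac{Z}{1+\delta}.$$

This is also true when there are no feasible weights, since then $\ell=\infty$. Finally, $Z/(1+\delta)\ge Z/(1+\sqrt Z)\ge\sqrt Z-1$, which proves (2.2).

For the upper bound, let $\delta<1$. The numbers $1-x_i$ are positive and have sum $n-Z$, so the weights $w_i=(1-x_i)/(n-Z)$ are feasible. Using (A.1) with $\kappa=1-\delta$, and $\log(1-Z/n)\le-Z/n$, we get

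$$\ell\ \le\ -2\sum_i\log(1-x_i)+2n\log\Big(1-\frac Zn\Big)\ \le\ 2Z+\frac{Z}{1-\delta}-2Z.$$

This is (2.3). $\square$

The next proof uses three standard facts ([13], Sections 1.3 and 1.10). Suppose that $\xi_n$ converges weakly to a tight limit $\xi$ in a metric space.

- *Continuous mapping:* $\phi(\xi_n)$ converges weakly to $\phi(\xi)$ for every continuous $\phi$.
- *Slutsky's lemma:* $\xi_n'$ converges weakly to $\xi$ if its distance to $\xi_n$ is $o_P(1)$.
- *Portmanteau theorem:* $\liminf_n P_*(\xi_n\in G)\ge P(\xi\in G)$ for every open $G$, where $P_*$ is inner probability.

**Proof of Theorem 2.1.** By (C2), $\inf_U\hat T>0$ with probability tending to one. On this event Lemma 2.2 applies to $a_i=A_i(u)$ for all $u$, with $Z$ and $\delta$ equal to

$$Z_n(u)=\frac{R_n^2(u)}{\hat T(u)},\qquad \delta_n(u)=\frac{|R_n(u)|\,M_n(u)}{\hat T(u)}.$$

(a) By (C1) and (C2), $\|R_n\|=O_P(1)$, $\|1/\hat T\|=O_P(1)$ and $\|Z_n-R_n^2/T\|=o_P(1)$. With (C3) this gives $\|\delta_n\|=o_P(1)$. On the event $\|\delta_n\|\le1/2$, the bounds (2.2) and (2.3) yield

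$$\|\ell_n-Z_n\|\le2\|\delta_n\|\,\|Z_n\|=o_P(1).$$

Thus $\|\ell_n-R_n^2/T\|=o_P(1)$. The map $f\mapsto f^2/T$ is continuous on $\ell^\infty(U)$, so $\ell_n$ converges weakly to $V^2/T=W^2$. By continuous mapping,

$$S_n\to_d\sup_UW^2,\qquad \int\ell_n\,d\mu\to_d\int W^2d\mu.$$

(b) By (2.2), (C1') and (C2),

$$\inf_{u\in U_0}\ell_n(u)\ \ge\ \frac{\inf_{u\in U_0}|R_n(u)|}{\|\hat T\|^{1/2}}-1\ \to_P\ \infty. \tag{A.2}$$

In particular $P(S_n>c)\to1$.

It remains to pass from $\mu$ to $\mu_n$ in the statements about $T_n$. Call a set a *cell* if it is a Borel subset of $U$ in case (M)(i), and if it is a rectangle in case (M)(ii). In both cases $U$ is a cell, and $\mu_n(B)\to_P\mu(B)$ for every cell $B$. Indeed, in case (ii), inclusion–exclusion bounds $|\mu_n(B)-\mu(B)|$ by $2^k$ times the uniform distance between the distribution functions when $B$ is half-open. The bound extends to all rectangles by dominated convergence.

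For (b), take a cell $B\subset U_0$ with $\mu(B)>0$. Since $\ell_n\ge0$, (A.2) gives

$$T_n\ge\mu_n(B)\inf_{U_0}\ell_n\to_P\infty.$$

For (a), write $\Delta_nf=\int f\,d\mu_n-\int f\,d\mu$. We have to show that $\Delta_n\ell_n\to_P0$. Almost every path $f$ of $W^2$ admits, for each $\varepsilon>0$, brackets (2.1) that are finite linear combinations of indicators of cells. This is assumed in case (ii), and is true of every bounded Borel function in case (i). Since

$$|\Delta_nf|\le|\Delta_nf^-|+|\Delta_nf^+|+\varepsilon,$$

each such fixed $f$ satisfies $\Delta_nf\to_P0$.

Now fix $\varepsilon>0$. As $W^2$ is tight, there are finitely many such functions $f_1,\ldots,f_r$ for which the open set $G=\{f:\min_j\|f-f_j\|<\varepsilon\}$ satisfies $P(W^2\in G)>1-\varepsilon$. By the portmanteau theorem, $P_*(\ell_n\in G)>1-\varepsilon$ for large $n$. On the event $\ell_n\in G$,

$$|\Delta_n\ell_n|\le\max_{j\le r}|\Delta_nf_j|+\varepsilon\{\mu_n(U)+\mu(U)\}=2\varepsilon\mu(U)+o_P(1).$$

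Since $\varepsilon$ is arbitrary, $T_n=\int\ell_n\,d\mu+o_P(1)$, and Slutsky's lemma completes the proof. $\square$

## References

[1] Diebolt, J. (1995). A nonparametric test for the regression function: asymptotic theory. *J. Statist. Plann. Inference* **44**, 1–17.

[2] Duchi, J. C., Glynn, P. W. and Namkoong, H. (2021). Statistics of robust optimization: a generalized empirical likelihood approach. *Math. Oper. Res.* **46**, 946–969. arXiv:1610.03425.

[3] Hjort, N. L., McKeague, I. W. and Van Keilegom, I. (2009). Extending the scope of empirical likelihood. *Ann. Statist.* **37**, 1079–1111. arXiv:0904.2949.

[4] Nesterov, Y. (2004). *Introductory Lectures on Convex Optimization*. Kluwer, Boston.

[5] Namkoong, H. (2026). Empirical likelihood for nonsmooth functionals. arXiv:2603.27743.

[6] Orabona, F. and Jun, K.-S. (2021). Tight concentrations and confidence sequences from the regret of universal portfolio. arXiv:2110.14099.

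[7] Owen, A. B. (1990). Empirical likelihood ratio confidence regions. *Ann. Statist.* **18**, 90–120.

[8] Owen, A. B. (1991). Empirical likelihood for linear models. *Ann. Statist.* **19**, 1725–1747.

[9] Owen, A. B. (2001). *Empirical Likelihood*. Chapman & Hall/CRC, Boca Raton.

[10] Owen, A. B. (2013). Self-concordance for empirical likelihood. *Canad. J. Statist.* **41**, 387–397.

[11] Peng, H. and Schick, A. (2013). Empirical likelihood approach to goodness of fit testing. *Bernoulli* **19**, 954–981. arXiv:1307.5982.

[12] Stute, W. (1997). Nonparametric model checks for regression. *Ann. Statist.* **25**, 613–641.

[13] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.

[14] Van Keilegom, I., Sánchez Sellero, C. and González Manteiga, W. (2008). Empirical likelihood based testing for regression. *Electron. J. Stat.* **2**, 581–604. arXiv:0711.4218.
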